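# Shot-Optimal Parameter Configurations for Sequential Optimization of Single- and Multi-Qubit Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential optimizers for the Variational Quantum Eigensolver (VQE) update one gate at a time, using energies measured at a set of gate settings called the parameter configuration. The best configurations are known when they are fixed in advance and judged by a variance, the C-cost. This paper removes both restrictions: each shot may depend on all earlier outcomes, and performance is the energy error of the returned gate. For a general gate of dimension $D=2^k$, we prove that reaching error $\epsilon$ takes $\Theta(D^6/\epsilon^2)$ shots and $\Theta(D^4)$ distinct settings in the worst case. The bound on shots holds for every adaptive strategy, even with ancillas, and a fixed configuration of C-cost one attains it. For single-qubit gates with a nondegenerate optimum and Gaussian shot noise, we determine the optimal asymptotic error, including its constant. A two-stage configuration attains it and needs between two and six times fewer shots than the best fixed configuration for Free Quaternion Selection.

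## I. Introduction

VQE searches for the ground state of a Hamiltonian $H$ by tuning a parametrized quantum circuit. Sequential optimization tunes one gate at a time. The energy is a quadratic form in that gate, so it can be fitted from finitely many settings and minimized classically. Rotosolve [1,2], Free axis selection (Fraxis) [3] and Free Quaternion Selection (FQS) [4] do this for single-qubit gates. Landscape tomography [5] does it for the multi-qubit gates of quantum circuit tensor networks.

With finitely many shots, the accuracy depends on where one measures. Endo et al. [6] quantified this dependence by the C-cost, a normalized first-order variance of the fitted minimum. They proved that it is at least one and characterized equality. For $k$-qubit gates, Ben Dov, Arad and Dalla Torre [5] showed that the reconstruction variance is minimized exactly by unitary 2-designs, in parallel with Scott's result for process tomography [7].

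However, these theorems compare only fixed configurations under linear regression. An optimizer needs a good gate rather than the whole landscape, and it can use feedback to find one. For rank-one quadratic forms on a sphere in dimension $p$, feedback lowers the cost from order $p^3/\epsilon^2$ to $p^2/\epsilon^2$, up to logarithms [8,9]. A gate has $p=D^2$ entries, so one might expect to save a factor $D^2$. How much can an arbitrary strategy gain over a configuration of C-cost one?

In this paper we answer this question in two regimes. Section II sets up the problem. Section III A gives the main result: in the worst case the gain is bounded by a constant independent of $D$ and $\epsilon$, and the optimal number of shots is $\Theta(D^6/\epsilon^2)$. To our knowledge, the dependence on $D$ was not previously determined for adaptive strategies. Section III C treats the single-qubit gates of Ref. [6], for which we find the exact asymptotic gain.

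Two recent works are closest to the single-qubit result. Stalschus et al. [10] adapt the Rotosolve shift to prior information and find that it tends to $\pi/2$ as the prior sharpens. Ai et al. [11] determine the cost of certified single-qubit updates up to constant factors, keeping the gate dimension bounded. We obtain the exact constant for all three gate families. Its form parallels the Hessian-dependent rate of Yu et al. [12] for convex quadratics on a ball.

Finally, we note the origin of our method. Planting a spike in a Gaussian matrix and truncating the likelihood ratio follows the query lower bounds of Simchowitz, El Alaoui and Recht [13]; see also Ref. [14]. The new step uses unitarity to make a very weak spike determine the optimal gate, while keeping that spike hidden from adaptive measurements.

## II. Energy minimization with a general gate

### A. Brief review of Rotosolve, Fraxis, and FQS

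For these methods the gate is a unit vector $\mathbf q\in\mathbb R^d$, with $d=2,3,4$ respectively, and the energy is $\mathbf q^TG\mathbf q$ for a real symmetric matrix $G$. Let $\lambda_1<\lambda_2\le\dots\le\lambda_d$ be its eigenvalues and put $\Delta_j=\lambda_j-\lambda_1$. We write $\Delta E$ for the energy of the returned gate minus the minimum energy.

Suppose that $T$ shots, each with variance $\sigma^2$, are spread equally over a configuration of C-cost one. In any orthonormal basis, each fitted off-diagonal entry of $G$ then has variance $\sigma^2d(d+2)/(4T)$. To leading order in $1/T$, this gives [6]

$$
\mathbb E[\Delta E]=\frac{\sigma^2}{T}\,\frac{d(d+2)}4\sum_{j=2}^d\frac1{\Delta_j}.\tag{1}
$$

### B. Multi-qubit gates

Let $U$ act on $k$ qubits, let $D=2^k$, and let $V_1$ and $V_2$ be the parts of the circuit before and after $U$. The energy is

$$
E(U)=\mathrm{Tr}\!\left[V_2^\dagger HV_2\,(U\otimes I)\,V_1\rho_{\rm in}V_1^\dagger\,(U\otimes I)^\dagger\right].
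$$

It lies in the real space $\mathcal V$ spanned by the constant function and the matrix entries of the adjoint representation. This space has dimension $N_{\min}=(D^2-1)^2+1$ [5].

Let $\mathbf h(U)$ list the values of a Haar-orthonormal basis of $\mathcal V$. By invariance, $|\mathbf h(U)|^2=N_{\min}$. The C-cost of a configuration $\{U_1,\dots,U_N\}$ is

$$
C=\frac N{N_{\min}}\mathrm{Tr}\Big[\Big(\sum_i\mathbf h(U_i)\mathbf h(U_i)^T\Big)^{-1}\Big],
$$

which for $D=2$ is the FQS C-cost of Ref. [6]. One has $C\ge1$, with equality exactly when $N^{-1}\sum_i\mathbf h(U_i)\mathbf h(U_i)^T=I$, that is, for unitary 2-designs [5,7]. Such designs exist with $N=D^5-D^3$ [15].

### C. Adaptive strategies

We normalize $\|H\|\le1$. A shot at the setting $U$ returns $b\in[-1,1]$ with mean $E(U)$. As in the methods above, the rest of the circuit is a black box that is seen only through these outcomes.

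An *adaptive strategy* chooses each setting from the earlier outcomes, and finally returns a gate. An *ancilla-assisted* strategy may instead replace the gate by any quantum operation on the gate's qubits and its own ancillas. It may measure those ancillas after seeing $b$, but it keeps only classical data between shots.

A strategy is *$\epsilon$-successful* if, for every circuit and Hamiltonian, it achieves $\Delta E\le\epsilon$ with probability at least $2/3$. We count shots and settings in the worst case, and we do not count classical computation.

## III. Configuration cost with adaptive runs of quantum circuits

### A. Optimal numbers of shots and settings

Our main result is the following lower bound. (See Appendices 1–3 for the proof.)

**Theorem 1.** *There are absolute constants $c,\epsilon_0>0$ such that the following holds for every $D=2^k\ge2$ and $0<\epsilon\le\epsilon_0$.*

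*(a) Every $\epsilon$-successful strategy, even an adaptive and ancilla-assisted one, needs at least $cD^6/\epsilon^2$ shots.*

*(b) Every $\epsilon$-successful adaptive strategy that inserts only unitary gates needs at least $cD^4$ distinct settings, however large its finite shot budget is.*

*Both bounds hold for circuits on $2k+1$ qubits, with $V_1$ and $\rho_{\rm in}$ known and $H$ equal to a single Pauli operator.*

Fixed configurations match both bounds. (See Appendix 4.)

**Theorem 2.** *Let $0<\delta<1$ and $T_0=32N_{\min}\,[6D^2+\ln(2/\delta)]/\epsilon^2$. The minimizer of the least-squares fit has $\Delta E\le\epsilon$ with probability at least $1-\delta$ in each of the following cases.*

*(a) At least $T_0$ shots are spread equally over any configuration with $C=1$.*

*(b) At most $4T_0+9N_{\min}$ shots are suitably allocated to a suitable fixed configuration of at most $9N_{\min}$ gates.*

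**Corollary 1.** *For $\epsilon\le\epsilon_0$, optimizing a $k$-qubit gate takes $\Theta(64^k/\epsilon^2)$ shots and $\Theta(16^k)$ settings. One fixed configuration attains both orders.*

In other words, the optimality of $C=1$ extends, up to a constant factor, from regression variance to the energy error of every strategy of Sec. II C. Part (b) of Theorem 1 also extends the counting condition $N\ge N_{\min}$, up to a constant factor, from exact reconstruction to approximate optimization.

### B. Idea of the lower bound

The hard circuit hides an $M\times M$ matrix with $M=\Theta(D^2)$. This matrix is Gaussian noise plus a weak rank-one spike. A known quadratic penalty, together with unitarity, forces two blocks of every low-energy gate to be close to products of a special form.

These products form such a small set that the noise has little effect on it, so the spike determines the optimum. They are also so widely spread that partial information about the spike cannot be amplified by feedback. A strategy must therefore resolve a constant fraction of the $M^2$ directions of the matrix, at a cost of order $M/\epsilon^2$ shots for each.

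### C. Optimal configurations for single-qubit gates

We now fix $G$ and let $T\to\infty$. We use the noise model of Ref. [6] with Gaussian errors, so a shot returns $\mathbf q^TG\mathbf q$ plus independent $\mathcal N(0,\sigma^2)$ noise.

> **Algorithm 1. Two-stage configuration**
>
> 1. Spend $T^{3/4}+O(1)$ shots on a fixed full-rank configuration. Let $\tilde{\mathbf p}_j$ and $\tilde\Delta_j$ be the eigenvectors and gaps of the fitted matrix $\tilde G$.
> 2. Divide the remaining shots into parts $T_j\propto\tilde\Delta_j^{-1/2}$ for $j=2,\dots,d$, rounded down to even integers. If this fails to give positive $T_j$, return $\tilde{\mathbf p}_1$.
> 3. Measure at $(\tilde{\mathbf p}_1\pm\tilde{\mathbf p}_j)/\sqrt2$ with $T_j/2$ shots each. Let $\hat g_j$ be half the difference of the two sample means.
> 4. Return the normalization of $\tilde{\mathbf p}_1-\sum_{j\ge2}(\hat g_j/\tilde\Delta_j)\,\tilde{\mathbf p}_j$.

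The next theorem shows that this algorithm is optimal. (See Appendix 5.)

**Theorem 3.** *Let $G$ have a simple lowest eigenvalue, and put $\mathcal R(G)=\sigma^2\big(\sum_{j\ge2}\Delta_j^{-1/2}\big)^2$.*

*(a) Algorithm 1 achieves $\mathbb E[\Delta E]\le(\mathcal R(G)+o(1))/T$, uniformly on compact sets of such matrices.*

*(b) For every sequence of adaptive strategies with $T$ shots, and every $\varrho>0$,*

$$
\liminf_{T\to\infty}\ \sup_{\|G'-G\|\le\varrho}T\,\mathbb E_{G'}[\Delta E]\ge\mathcal R(G).
$$

Comparing with Eq. (1) and applying the Cauchy–Schwarz inequality gives the gain over $C=1$.

**Corollary 2.** *At equal asymptotic error, Algorithm 1 uses fewer shots than a configuration of C-cost one by the factor*

$$
\frac{d(d+2)}4\,\frac{\sum_j\Delta_j^{-1}}{\big(\sum_j\Delta_j^{-1/2}\big)^2}.
$$

*This factor equals $2$ for Rotosolve, lies in $[15/8,15/4)$ for Fraxis, and lies in $[2,6)$ for FQS.*

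The second stage uses only two, four and six settings, respectively.

## IV. Conclusions

We determined how much feedback can improve on an optimal fixed parameter configuration. For a general gate, the worst-case cost is $\Theta(D^6/\epsilon^2)$ shots and $\Theta(D^4)$ settings, and fixed configurations attain it. For a nondegenerate single-qubit gate, feedback gives an explicit constant gain, and Algorithm 1 achieves all of it.

Theorem 1 concerns scaling. Its constants are extremely small, so it gives no useful numerical bound for two-qubit gates. Its hard instances use a general unitary $V_2$, and shallow circuits may be easier. Strategies with quantum memory between shots are not covered. We also leave open the global optimality of the ten-point FQS configuration found numerically in Ref. [6].

## Appendix

We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean or Frobenius norm, and we identify matrices with vectors when convenient. A contraction is a matrix with $\|X\|\le1$. We use three standard facts [16].

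- **(F1)** A subset of the unit ball of a $p$-dimensional real normed space contains a $\theta$-net of at most $(1+2/\theta)^p$ points.
- **(F2)** A 1-Lipschitz function of a Gaussian vector with covariance $\preceq vI$ exceeds its mean, or its median, by more than $x$ with probability at most $e^{-x^2/(2v)}$.
- **(F3)** For a standard Gaussian $p\times r$ matrix with $p\ge r$, the expected extreme singular values lie in $[\sqrt p-\sqrt r,\sqrt p+\sqrt r]$.

In Appendices 1–3, $t\in(0,1]$ and the integer $L$ are constants, $n$ is sufficiently large in terms of them, and $M=Ln^2$.

### 1. A small but widely spread family of vectors

**Lemma 1.** *Let $Lt^4/8\ge1+2\ln(17/t^2)$. There is a linear map $\Psi:\mathbb R^{n^2}\to\mathbb R^{n\times Ln}\cong\mathbb R^M$ with*

$$
\tfrac34|y|\le|\Psi(y)|\le2|y|,\tag{2}
$$

*and a probability law $\mu$ on products $u=X\Psi(y)$, with $X\in\mathbb R^{n\times n}$ and*

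$$
\|X\|\le3,\qquad|y|\le2,\qquad\|\Psi(y)\|\le6/\sqrt n,\qquad|u|\ge1/2,\tag{3}
$$

*such that every orthogonal projector $Q$ on $\mathbb R^M$ of rank at most $t^6n^2$ satisfies*

$$
\mu(|Qu|>75t^2)\le4e^{-2t^2n^2}.
$$

*Proof.* Give $\Psi$ independent $\mathcal N(0,1/M)$ entries, and put $r=\lceil t^2n^2\rceil$. Since $L>25$, Eq. (2) holds with probability $1-o(1)$ by (F2) and (F3). We show that three more properties hold with probability $1-o(1)$.

**(i)** *Every $\Psi(y)$ is a sum $Y+Y'$ with $\|Y\|\le4|y|/\sqrt n$ and $|Y'|\le t^2|y|$.*

For a fixed unit vector $y$, (F3) gives $\mathbb E\|\Psi(y)\|\le2/\sqrt n$. By Markov's inequality, the Frobenius distance from $\Psi(y)$ to the set $\{\|Y\|\le4/\sqrt n\}$ has median zero. By (F2), it exceeds $t^2/2$ with probability at most $e^{-Mt^4/8}$. Take a union bound over a $(t^2/4)$-net of the sphere, of size at most $(9/t^2)^{n^2}$. Equation (2) extends the result to all $y$.

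**(ii)** *For all orthonormal $y_1,\dots,y_r$ and all contractions $X_1,\dots,X_r$, the $M\times r$ matrix $\mathbf Y$ with columns $X_i\Psi(y_i)$ is within Frobenius distance $t^2\sqrt r$ of a matrix of operator norm at most $4$.*

For a fixed tuple, the columns are independent centered Gaussians with covariance $\preceq I/M$. Adding independent centered noise to raise each covariance to $I/M$ cannot decrease the expected norm. Hence $\mathbb E\|\mathbf Y\|\le2$ by (F3). As in (i), the distance exceeds $t^2\sqrt r/2$ with probability at most $e^{-Mrt^4/8}$.

The admissible tuples contain a $(t^2/8)$-net of size at most $(17/t^2)^{2n^2r}$, in the norm $\max_i\max(|y_i|,\|X_i\|)$. The condition on $L$ permits a union bound over this net. By Eq. (2), passing to the net changes each column by at most $t^2/2$.

**(iii)** *If $X$ and $y$ are independent, with independent $\mathcal N(0,1/n)$ and $\mathcal N(0,1/n^2)$ entries respectively, then Eq. (3) holds with probability at least $1/2$.*

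By (F2) and (F3), the bounds $\|X\|\le3$, $0.9\le|y|\le2$ and $\|\Psi(y)\|\le3|y|/\sqrt n$ hold with probability $1-o(1)$ jointly over $\Psi,X,y$. Given $\Psi$ and $y$, the variable $|u|^2$ has mean $|\Psi(y)|^2$ and variance at most $2|\Psi(y)|^4/n$. Equation (2) and Chebyshev's inequality then give $|u|\ge1/2$ with probability $1-o(1)$. Markov's inequality over $\Psi$ proves (iii).

Now fix $\Psi$ with all these properties. Let $\mu$ be the law of $u$ in (iii), conditioned on Eq. (3).

Given $Q$, greedily choose orthonormal vectors $y_i$ and contractions $X_i$ with $|QX_i\Psi(y_i)|>5t^2$. The process stops before $r$ choices. Otherwise (ii) would give the contradiction

$$
5t^2\sqrt r<|Q\mathbf Y|\le4\sqrt{\mathrm{rank}\,Q}+t^2\sqrt r\le5t^2\sqrt r.
$$

Thus the chosen $y_i$ span a space $\mathcal F$ with $\dim\mathcal F\le t^2n^2$, and

$$
|QX\Psi(y)|\le5t^2\|X\|\,|y|\qquad\text{for all }X\text{ and all }y\perp\mathcal F.\tag{4}
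$$

Consider the unconditioned Gaussians $X,y$, and let $y_{\mathcal F}$ be the projection of $y$ onto $\mathcal F$. By (F2), $|y_{\mathcal F}|\le3t$ except with probability $e^{-2t^2n^2}$. Given such a $y$, property (i) gives $\Psi(y_{\mathcal F})=Y+Y'$ with $\|Y\|\le12t/\sqrt n$ and $|Y'|\le3t^3$.

The Gaussian vector $XY$ has covariance $\preceq(144t^2/n^2)I$, so $\mathbb E|QXY|\le12t^4$. By (F2), $|QXY|\le36t^2$ except with probability $e^{-2t^2n^2}$. Outside the two exceptional events, Eqs. (3) and (4) give

$$
|Qu|\le30t^2+36t^2+9t^3\le75t^2.
$$

Conditioning on Eq. (3) at most doubles the failure probability. ∎

Equations (2) and (3) imply $|u|\le12$. The next lemma extends Lemma 1 to tensor products.

**Lemma 2.** *Let $u,u'$ be independent with law $\mu$. If $0\preceq\Pi\preceq I$ acts on $\mathbb R^M\otimes\mathbb R^M$ and $\mathrm{Tr}\,\Pi\le t^{16}n^4$, then*

$$
\Pr\big[\,|\Pi^{1/2}(u\otimes u')|>2000t^2\,\big]\le2e^{-t^2n^2}.
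$$

*Proof.* Put $\lambda=144/(t^6n^2)$. For a set $\mathcal S$ with $\mu(\mathcal S)\ge e^{-t^2n^2}$, let $Q_{\mathcal S}$ project onto the eigenvectors of $\mathbb E[uu^T\mid\mathcal S]$ with eigenvalue above $\lambda$. This matrix has trace at most $144$, so $\mathrm{rank}\,Q_{\mathcal S}\le t^6n^2$. Write $v=(I-Q_{\mathcal S})u$. By construction and Lemma 1,

$$
\mathbb E[vv^T\mid\mathcal S]\preceq\lambda I,\qquad
\mathbb E[|u-v|^2\mid\mathcal S]\le(75t^2)^2+576e^{-t^2n^2}\le(76t^2)^2.\tag{5}
$$

Suppose the event $\mathcal B$ in the lemma has probability above $2e^{-t^2n^2}$. Let $\mathcal S'$ consist of those $u'$ whose section $\mathcal B_{u'}$ has measure at least $e^{-t^2n^2}$. Then $\mu(\mathcal S')\ge e^{-t^2n^2}$.

Draw $u'$ from $\mu(\cdot\mid\mathcal S')$, and then $u$ from $\mu(\cdot\mid\mathcal B_{u'})$. Define $v'$ using $\mathcal S'$ and $v$ using $\mathcal B_{u'}$. Applying Eq. (5) first conditionally on $u'$, and then to $u'$, gives

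$$
\mathbb E[(v\otimes v')(v\otimes v')^T]\preceq\lambda^2I.
$$

Also $|u\otimes u'-v\otimes v'|\le12(|u-v|+|u'-v'|)$. Therefore the root mean square of $|\Pi^{1/2}(u\otimes u')|$ is at most

$$
\lambda\sqrt{\mathrm{Tr}\,\Pi}+24\cdot76t^2\le1968t^2.
$$

This is impossible, because the pair always lies in $\mathcal B$. ∎

### 2. Adaptive Gaussian measurements

Let $\beta\ge1$ and $\eta$ satisfy

$$
2000\sqrt2\,\beta t\le1,\qquad144\beta\le\sqrt L,\qquad0<\eta\le1/L.\tag{6}
$$

Let $W$ be an $M\times M$ matrix with independent $\mathcal N(0,1/M)$ entries, independent of $u$ and $u'$. The hidden matrix is

$$
B=W+s,\qquad s=\frac\beta{\sqrt L}\,uu'^T.
$$

Note that $|s|\le1$. A *Gaussian query* is a real matrix $\Gamma$ with $|\Gamma|\le1$. Its answer is $\eta\langle\Gamma,B\rangle$ plus fresh $\mathcal N(0,1)$ noise.

**Lemma 3.** *Suppose an adaptive algorithm makes at most $t^{16}Ln^6/\eta^2$ Gaussian queries, or makes a bounded number of queries of which at most $t^{16}n^4$ are distinct. If it outputs $\Gamma_{\rm out}$ with $|\Gamma_{\rm out}|\le1$, then*

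$$
\Pr\big[\,|u^T\Gamma_{\rm out}u'|>2000t^2\,\big]\le4e^{-t^2n^2/4}.
$$

*Proof.* Fix the internal randomness, and pad with zero queries so that there are exactly $m$ queries. Regard $s$ and the queries $\Gamma_j$ as vectors in $\mathbb R^{M^2}$, and define

$$
R_j=\Big(I+\frac{\eta^2}M\sum_{i\le j}\Gamma_i\Gamma_i^T\Big)^{-1},\qquad\Pi_j=I-R_j.
$$

Then $0\preceq\Pi_j\preceq I$. The trace of $\Pi_m$ is at most $m\eta^2/M$, and it is also at most the number of distinct nonzero queries. In either case of the lemma, $\mathrm{Tr}\,\Pi_m\le t^{16}n^4$.

Let $P_s$ be the law of the answers for a fixed $s$, with $W$ integrated out. Given the answers $b_1,\dots,b_{j-1}$, the matrix $B$ is Gaussian with covariance $R_{j-1}/M$ and mean

$$
R_{j-1}\Big(s+\frac\eta M\sum_{i<j}b_i\Gamma_i\Big).
$$

Thus $b_j$ has conditional variance $v_j=1+(\eta^2/M)\Gamma_j^TR_{j-1}\Gamma_j$ under both $P_s$ and $P_0$. The two conditional means differ by $g_j\sqrt{v_j}$, where $g_j=\eta\,\Gamma_j^TR_{j-1}s/\sqrt{v_j}$. The Sherman–Morrison formula gives

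$$
g_j^2=M\,s^T(\Pi_j-\Pi_{j-1})s,\qquad g_j^2\le1.
$$

Let $J$ be the first $j$ with $Ms^T\Pi_js>t^2n^2/2$, and set $J=m$ if there is none. The likelihood ratio of $P_s$ to $P_0$ up to this stopping time is

$$
\ell=\exp\sum_{j\le J}\big(g_j\zeta_j-g_j^2/2\big),
$$

where each $\zeta_j$ is conditionally standard normal under $P_0$. Since $\sum_{j\le J}g_j^2\le t^2n^2/2+1$, the exponential martingale with coefficients $2g_j$ gives $\mathbb E_0\ell^2\le e^{t^2n^2/2+1}$.

Let $\mathcal A$ be the event that $Ms^T\Pi_ms>t^2n^2/2$ or $|u^T\Gamma_{\rm out}u'|>2000t^2$. For fixed $u,u'$, this event is determined at time $J$. By Cauchy–Schwarz,

$$
P_s(\mathcal A)\le e^{t^2n^2/4+1/2}\,P_0(\mathcal A)^{1/2}.\tag{7}
$$

Under $P_0$, the matrices $\Pi_m$ and $\Gamma_{\rm out}$ are independent of $u,u'$. We have

$$
Ms^T\Pi_ms=\beta^2n^2\,|\Pi_m^{1/2}(u\otimes u')|^2,
$$

so by Eq. (6) the first condition in $\mathcal A$ implies $|\Pi_m^{1/2}(u\otimes u')|>2000t^2$. Apply Lemma 2 to $\Pi_m$ and to the rank-one operator $\Gamma_{\rm out}\Gamma_{\rm out}^T$. This gives $\mathbb E_{u,u'}P_0(\mathcal A)\le4e^{-t^2n^2}$. Averaging Eq. (7) and using Jensen's inequality completes the proof. ∎

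### 3. Proof of Theorem 1

We first build the hard circuit, then reduce its shots to Gaussian queries, and finally choose the constants.

#### 3.1 The circuit

Let $|U\rangle=\mathrm{vec}(U)/\sqrt D$. Every Hermitian contraction $K$ on $\mathbb C^D\otimes\mathbb C^D$ gives a realizable energy $E(U)=\langle U|K|U\rangle$. To see this, let $V_1$ maximally entangle the gate's qubits with $k$ reference qubits, and add one qubit in the state $|0\rangle$. Take $H$ to be Pauli $Z$ on that qubit, and choose $V_2$ so that

$$
V_2^\dagger HV_2=\begin{pmatrix}K&\sqrt{I-K^2}\\ \sqrt{I-K^2}&-K\end{pmatrix}.
$$

Such a $V_2$ exists because the right side is a traceless Hermitian unitary. The outcome $b=\pm1$ then has measurement operator $(I+bK)/2$.

Put $n=\lfloor D/(4L+6)\rfloor$, so that $D\le10Ln$, and extend $\Psi$ complex-linearly. In a $D\times D$ matrix, select row groups $0,1,2$ of sizes $n,Ln,n$. Select column groups $0,\dots,4$ of sizes $n,Ln,n,Ln,n$. Require the selected rows to have the form

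$$
\begin{pmatrix}
2aI_n&0&0&0&0&0\\
0&aI_{Ln}&\Psi(y)^T&*&0&0\\
*&*&*&0&*&*
\end{pmatrix},\qquad a\in\mathbb C,\quad y\in\mathbb C^{n^2}.\tag{8}
$$

The last block column contains all remaining columns, and stars are unrestricted. Impose a second, primed copy of this requirement, with its own parameters and with disjoint row and column groups. The matrices satisfying both requirements form a complex subspace $\mathcal L$.

For a unitary $U$ with blocks $U_{ij}$, define

$$
\kappa=\frac{\mathrm{dist}(U,\mathcal L)}{\sqrt n},\qquad z=-\frac{U_{21}}{\sqrt n},\qquad z'=-\frac{U_{2'1'}}{\sqrt n},
$$

where the distance is in Frobenius norm. Both $z$ and $z'$ are vectors in $\mathbb C^M$ of length at most one.

Let $K_0$ project onto $\mathcal L^\perp$. Let $K_1$ equal $-\frac12\begin{pmatrix}0&B\\B^T&0\end{pmatrix}$ on the coordinates of $z,z'$, and zero elsewhere. Put $K=(K_0+\eta K_1)/2$. Then

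$$
E(U)=\frac n{2D}f(U),\qquad f(U)=\kappa^2-\eta\,\mathrm{Re}(z^\dagger Bz').
$$

Fix the absolute constants $c_1=288^{-2}$, $c_2=4400$ and $\beta=6c_2/c_1$.

**Lemma 4.** *With probability $1-o(1)$ over $W$, we have $\|B\|\le4$ and the following holds. Every unitary $U$ with*

$$
\Delta E\le\frac{c_2n\eta}{2D\sqrt L}
$$

*satisfies $u^T\Gamma_{\rm out}u'\ge c_1/2$, where $\Gamma_{\rm out}=\mathrm{Re}(\bar z z'^T)$.*

*Proof.* By (F2) and (F3), $\|W\|\le3$ with probability $1-o(1)$. Then $\|B\|\le4$ and $\|K\|\le1$.

*The noise is small on products.* Let $\mathcal Z=\{X\Psi(y):\|X\|\le1,\ |y|\le1\}$, with complex $X$ and $y$. For $w,w'\in\mathcal Z$, the variable $\mathrm{Re}(w^\dagger Ww')$ is centered Gaussian with variance at most $16/M$. It is real-linear in each of its four arguments $X,y,X',y'$.

Its supremum in absolute value is therefore at most twice its maximum over four $(1/8)$-nets, which contain at most $17^{8n^2}$ tuples. A union bound shows that

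$$
\sup_{w,w'\in\mathcal Z}|\mathrm{Re}(w^\dagger Ww')|\le56/\sqrt L\tag{9}
$$

except with probability $2\cdot17^{8n^2}e^{-24.5n^2}=o(1)$.

*Gates near $\mathcal L$ give products.* Suppose $\kappa\le2/\sqrt L$, so that $\kappa\le1/2$. Let $a,y$ be the parameters of the orthogonal projection of $U$ onto $\mathcal L$.

Row group $0$ of $U$ has Frobenius norm $\sqrt n$. Hence $2|a|\ge1-\kappa$, and so $|a|\ge1/4$. Since $|U_{12}|\le\sqrt n$, we also have $|\Psi(y)|\le\frac32\sqrt n$, and Eq. (2) gives $|y|\le2\sqrt n$.

Row groups $2$ and $1$ of $U$ are orthogonal. Replacing group $1$ by its projection changes their product by at most $\kappa\sqrt n$ in Frobenius norm. The projection leaves $U_{13}$ unchanged, and $|U_{23}U_{13}^\dagger|\le|U_{23}|\le\kappa\sqrt n$. Therefore

$$
|\bar a\,U_{21}+U_{22}\Psi(\bar y)|\le2\kappa\sqrt n.
$$

Dividing by $|a|\sqrt n$ shows that $z$ is within $8\kappa$ of a point of $8\mathcal Z$. Such a point has length at most $16$. The same holds for $z'$, so Eq. (9) gives

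$$
|\mathrm{Re}(z^\dagger Wz')|\le\frac{64\cdot56}{\sqrt L}+3\cdot17\cdot8\kappa\le\frac{c_2}{\sqrt L}.\tag{10}
$$

*A planted gate exists.* Write $u=X\Psi(y)$ as in Eq. (3). In the pattern (8), take

$$
a=\tfrac12,\qquad U_{12}=\tfrac{\sqrt n}{12}\Psi(y)^T,\qquad U_{22}=\tfrac1{12}X,\qquad U_{21}=-\tfrac{\sqrt n}{72}u.
$$

The three blocks have operator norms at most $1/2$, $1/4$ and $1/4$, and $\frac12U_{21}+U_{22}U_{12}^T=0$. Choose $U_{13}$ and $U_{24}$ as the positive square roots that make row groups $1$ and $2$ orthonormal, and set the other starred blocks to zero. Do the same for $u'$ in the primed copy.

All these rows are orthonormal, so they extend to a unitary $U_*\in\mathcal L$. It has $z=u/72$ and $z'=u'/72$. By $|u|,|u'|\ge1/2$ and Eq. (10),

$$
f(U_*)\le-\frac{\eta}{\sqrt L}(c_1\beta-c_2)=-\frac{5c_2\eta}{\sqrt L}.
$$

*Conclusion.* A gate as in the lemma has $f(U)\le-4c_2\eta/\sqrt L$. In particular $\kappa^2\le\eta\|B\|\le4/L$, so Eq. (10) applies. It follows that $\mathrm{Re}(z^\dagger sz')\ge3c_2/\sqrt L$. This says that $u^T\Gamma_{\rm out}u'\ge3c_2/\beta=c_1/2$. ∎

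#### 3.2 Reduction of shots to Gaussian queries

**Lemma 5.** *There is an absolute constant $c_3$ such that, if $L$ is large enough and $\|B\|\le4$, any ancilla-assisted shot can be simulated exactly with at most $c_3$ Gaussian queries in expectation. A shot at a unitary setting uses only one distinct query, determined by that setting.*

*Proof.* We first produce, for any known density matrix $\tau$, a random sign with mean $\mathrm{Tr}(K\tau)$.

We have $\mathrm{Tr}(K_1\tau)=\langle\Gamma_\tau,B\rangle$, where $\Gamma_\tau$ is minus the real part of an off-diagonal block of $\tau$. In particular $|\Gamma_\tau|\le1$. The answer to this query is positive with probability $p=\Phi(x)$, where $\Phi$ is the standard normal distribution function and $x=\eta\,\mathrm{Tr}(K_1\tau)$. Note that $|x|\le2/L$.

Nacu and Peres [17] proved the following. If a function from a closed interval in $(0,1)$ into $(0,1)$ is real analytic, then a coin with that function of $p$ as its bias can be simulated exactly from $p$-coins, and the number of tosses has an exponential tail.

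Apply this to $(1+\Phi^{-1}(p))/2$ on $[0.4,0.6]$ to obtain a sign with mean $x$. The probability of any string of $j$ tosses is at most $(1+|2p-1|)^j$ times its probability at $p=1/2$. Hence the expected number of tosses is bounded uniformly for $p$ near $1/2$, which covers our range when $L$ is large. With probability $1/2$, use this sign. Otherwise, draw a sign with the known mean $\mathrm{Tr}(K_0\tau)$. The result has mean $\mathrm{Tr}(K\tau)$. Taking $\tau=|U\rangle\langle U|$ simulates a shot at $U$.

In an ancilla-assisted shot, the outcome $b$ and the ancilla outcome $o$ have probability

$$
\Pr(b,o)=\tfrac12\mathrm{Tr}[\omega_{b,o}(I+bK)],\qquad\omega_{b,o}\succeq0,\qquad\sum_o\mathrm{Tr}\,\omega_{b,o}=1.\tag{11}
$$

Here $\omega_{b,o}$ is the partial trace, over the ancillas, of the prepared state multiplied by the ancilla measurement operator. It is known to the strategy.

Propose $b$ uniformly, and then $o$ with probability $\mathrm{Tr}\,\omega_{b,o}$. Generate the sign above for $\tau=\omega_{b,o}/\mathrm{Tr}\,\omega_{b,o}$. Accept if it equals $b$, and otherwise repeat. Each round accepts $(b,o)$ with probability $\Pr(b,o)/2$. The simulation is therefore exact and takes two rounds in expectation. ∎

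#### 3.3 Completion of the proof

With $\beta$ fixed above, choose $t$ so that $2000\sqrt2\,\beta t\le1$ and $2000t^2<c_1/2$. Then choose $L$ to satisfy Lemmas 1 and 5 and Eq. (6). These are absolute constants. Put

$$
\eta=\frac{2D\sqrt L}{c_2n}\,\epsilon\le\frac{20L^{3/2}}{c_2}\,\epsilon.
$$

This is at most $1/L$ when $\epsilon_0$ is small enough.

Let $D$ be large, and consider an $\epsilon$-successful strategy with $T$ shots. Simulate it by Lemma 5, and abort if it requests more than $10c_3T$ queries. For each instance with $\|B\|\le4$, Markov's inequality bounds the probability of aborting by $1/10$.

By Lemma 4, the simulation outputs $\Gamma_{\rm out}$ with $u^T\Gamma_{\rm out}u'>2000t^2$ with probability at least $2/3-1/10-o(1)$. Lemma 3 therefore forces

$$
10c_3T>t^{16}Ln^6/\eta^2.
$$

For a strategy that inserts only unitary gates, it also forces more than $t^{16}n^4$ distinct settings. Since $n\ge D/(10L)$ and $\eta=O(\epsilon)$, both claims follow for all $D$ above an absolute constant.

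For the remaining values of $D$, take a traceless unitary $U_1$ and the two instances

$$
K_\pm=\pm2\epsilon\,\big(|I\rangle\langle I|-|U_1\rangle\langle U_1|\big).
$$

Both have minimum energy $-2\epsilon$, and their energies are opposite. No gate has $\Delta E\le\epsilon$ for both, so a successful strategy distinguishes them. By Eq. (11), each shot contributes relative entropy $O(\epsilon^2)$ between the two instances. The chain rule and Pinsker's inequality give $T=\Omega(\epsilon^{-2})$, and at least one setting is needed. Decreasing $c$ completes the proof. ∎

### 4. Proof of Theorem 2

List the settings $U_i$ with one entry per shot, and suppose that

$$
\mathcal M:=\sum_i\mathbf h(U_i)\mathbf h(U_i)^T\succeq T_0I.\tag{12}
$$

The error of the least-squares fit is the function

$$
e(U)=\sum_i\mathbf h(U)^T\mathcal M^{-1}\mathbf h(U_i)\,[b_i-E(U_i)].
$$

The squares of its coefficients sum to $\mathbf h(U)^T\mathcal M^{-1}\mathbf h(U)\le N_{\min}/T_0$. By Hoeffding's inequality,

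$$
\Pr[\,|e(U)|>\epsilon/4\,]\le2\exp\!\big(-\epsilon^2T_0/(32N_{\min})\big)=\delta e^{-6D^2}.
$$

By (F1), the unitary group has a $(1/8)$-net in operator norm with at most $17^{2D^2}\le e^{6D^2}$ points. With probability at least $1-\delta$, we have $|e|\le\epsilon/4$ on this net.

Every unitary is $Ue^{iY}$ with $U$ in the net and $Y$ Hermitian, $\|Y\|\le\pi/16$. The function $x\mapsto e(Ue^{ixY})$ is a sum of exponentials with frequencies of absolute value at most $\pi/8$. Bernstein's inequality for functions of exponential type bounds its derivative by $(\pi/8)\sup|e|\le\frac12\sup|e|$. Thus $\sup|e|\le\epsilon/2$, and the fitted minimizer has $\Delta E\le\epsilon$.

In case (a), Eq. (12) holds because $C=1$.

For case (b), we use the theorem of Batson, Spielman and Srivastava [18]. If $\sum_iv_iv_i^T=I$ in dimension $p$, there are nonnegative weights $w_i$, at most $9p$ of them nonzero, with $I\preceq\sum_iw_iv_iv_i^T\preceq4I$. Applied to any 2-design, it gives at most $9N_{\min}$ gates and rescaled weights with

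$$
I\preceq\sum_iw_i\,\mathbf h(U_i)\mathbf h(U_i)^T\preceq4I.
$$

Taking traces gives $\sum_iw_i\le4$. Assigning $\lceil w_iT_0\rceil$ shots to $U_i$ ensures Eq. (12) within the stated budget. ∎

### 5. Proof of Theorem 3

In an orthonormal basis, write $G=\begin{pmatrix}\gamma&g^T\\g&G_\perp\end{pmatrix}$, and suppose that $G_\perp-\lambda_1I$ is positive definite. The lowest eigenvector is proportional to $(1,x)$ with $x=-(G_\perp-\lambda_1I)^{-1}g$. Since $G-\lambda_1I$ annihilates $(1,x)$, an output proportional to $(1,\hat x)$ has exactly

$$
\Delta E=\frac{(\hat x-x)^T(G_\perp-\lambda_1I)(\hat x-x)}{1+|\hat x|^2}.\tag{13}
$$

**(a)** The first stage gives $\|\tilde G-G\|\le T^{-1/3}$ except with probability $e^{-\Omega(T^{1/12})}$. The exceptional event contributes $o(1/T)$, since $\Delta E\le2\|G\|$.

Condition on any other first-stage outcome, and use the basis $\tilde{\mathbf p}_j$. With $\tilde\Delta=\mathrm{diag}(\tilde\Delta_2,\dots,\tilde\Delta_d)$, we have

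$$
|g|\le T^{-1/3},\qquad G_\perp-\lambda_1I=\tilde\Delta+O(T^{-1/3}).
$$

The second stage gives $\hat g_j=g_j+\zeta_j$ with independent $\zeta_j\sim\mathcal N(0,\sigma^2/T_j)$. Hence $\hat x-x=-\tilde\Delta^{-1}\zeta+O(T^{-2/3})$, where the remainder does not depend on $\zeta$. By Eq. (13),

$$
\mathbb E[\Delta E]\le(1+o(1))\sum_{j\ge2}\frac{\sigma^2}{T_j\Delta_j}+O(T^{-4/3})=\frac{\mathcal R(G)+o(1)}T.
$$

All estimates are uniform when $\|G\|$ and $1/\Delta_2$ are bounded.

**(b)** It suffices to treat arbitrarily small $\varrho$. In an eigenbasis of $G$, let $G_\theta$ be obtained by setting $g=\theta$, where $|\theta|\le\varrho$. These are the off-diagonal perturbations also used in Ref. [11]. The lowest eigenvalue $\lambda_1(\theta)$ is smooth, is at most $\lambda_1$, and equals $\lambda_1-O(|\theta|^2)$. Thus

$$
x_j(\theta)=-\frac{\theta_j}{\Delta_j+\lambda_1-\lambda_1(\theta)},\qquad
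\frac{\partial x_j}{\partial\theta_j}=-\frac{1+O(\varrho^2)}{\Delta_j}.
$$

An output with zero first coordinate, or with $|\hat x|^2>\varrho$, has error $\Omega(\varrho)$. The output $\hat x=0$ has error $O(\varrho^2)$. Replacing the former outputs by the latter only helps, so we may assume $|\hat x|^2\le\varrho$. Equation (13) then gives

$$
\Delta E\ge(1+\varrho)^{-1}\sum_j\Delta_j\,(\hat x_j-x_j(\theta))^2.
$$

Give $\theta$ a smooth prior supported inside $|\theta|<\varrho$, with Fisher information at most $I_0<\infty$ in each coordinate. A shot at $\mathbf q$ carries Fisher information $4q_1^2q_j^2/\sigma^2$ about $\theta_j$, and

$$
\sum_{j\ge2}4q_1^2q_j^2=4q_1^2(1-q_1^2)\le1.
$$

For any adaptive strategy, the total informations $I_j$, averaged over the prior, therefore satisfy $\sum_jI_j\le T/\sigma^2$.

The van Trees inequality [19] states that $\mathbb E(\hat x_j-x_j)^2\ge(\mathbb E\,\partial x_j/\partial\theta_j)^2/(I_j+I_0)$. Combining it with Cauchy–Schwarz gives

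$$
\mathbb E[\Delta E]\ge(1-O(\varrho))\sum_j\frac1{\Delta_j(I_j+I_0)}
\ge(1-O(\varrho))\,\frac{\big(\sum_j\Delta_j^{-1/2}\big)^2}{T/\sigma^2+(d-1)I_0}.
$$

The supremum over $G'$ is at least this prior average. Multiply by $T$, let $T\to\infty$, and then let $\varrho\to0$. ∎

## References

1. K. M. Nakanishi, K. Fujii, and S. Todo, Phys. Rev. Research **2**, 043158 (2020).
2. M. Ostaszewski, E. Grant, and M. Benedetti, Quantum **5**, 391 (2021).
3. H. C. Watanabe, R. Raymond, Y.-Y. Ohnishi, E. Kaminishi, and M. Sugawara, in *IEEE International Conference on Quantum Computing and Engineering* (2021), pp. 100–111.
4. K. Wada, R. Raymond, Y. Sato, and H. C. Watanabe, arXiv:2209.08535.
5. M. Ben Dov, I. Arad, and E. G. Dalla Torre, *Quantum landscape tomography for efficient single-gate optimization on quantum computers*, arXiv:2407.18305.
6. K. Endo, Y. Sato, R. Raymond, K. Wada, N. Yamamoto, and H. C. Watanabe, *Optimal parameter configurations for sequential optimization of variational quantum eigensolver*, arXiv:2303.07082.
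7. A. J. Scott, J. Phys. A **41**, 055308 (2008).
8. B. Huang, K. Huang, S. M. Kakade, J. D. Lee, Q. Lei, R. Wang, and J. Yang, *Optimal gradient-based algorithms for non-concave bandit optimization*, arXiv:2107.04518.
9. T. Lattimore and B. Hao, *Bandit phase retrieval*, in *Advances in Neural Information Processing Systems* **34** (2021).
10. F. Stalschus, S. Pedrielli, S. Kühn, K. Jansen, K. A. Nicoli, and S. Nakajima, *Prior-informed adaptive shifts for sequential minimal optimization in variational quantum eigensolvers*, arXiv:2608.21616.
11. B. Ai, Y. Shi, P. Gao, and H. Liu, *Optimal shot complexity for certifying gate updates in variational quantum machine learning*, arXiv:2612.41888.
12. Q. Yu, Y. Wang, B. Huang, Q. Lei, and J. D. Lee, *Sample complexity for quadratic bandits: Hessian dependent bounds and optimal algorithms*, arXiv:2306.12383.
13. M. Simchowitz, A. El Alaoui, and B. Recht, *Tight query complexity lower bounds for PCA via finite sample deformed Wigner law*, arXiv:1804.01221.
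14. P. Kacham and D. P. Woodruff, *Lower bounds on adaptive sensing for matrix recovery*, arXiv:2311.17281.
15. T. Can, N. Rengaswamy, R. Calderbank, and H. D. Pfister, IEEE Trans. Inf. Theory **66**, 6104 (2020).
16. R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).
17. Ş. Nacu and Y. Peres, Ann. Appl. Probab. **15**, 93 (2005).
18. J. Batson, D. A. Spielman, and N. Srivastava, SIAM J. Comput. **41**, 1704 (2012).
19. R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
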